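# A sharp form of the Chang–Weinberger theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chang and Weinberger showed that torsion in the fundamental group of an oriented (4k−1)-manifold produces a one-parameter family of homotopy equivalent, non-homeomorphic manifolds. We prove a multi-parameter version for all fundamental groups, in every odd dimension at least five, without assuming orientability. The number of parameters counts torsion elements up to the values of characters. We then show that this count cannot be replaced by the number of conjugacy classes, or even the number of orders, of torsion elements. This disproves a conjecture of Weinberger and Yu.

## 1. Results

Let M be a closed connected manifold of dimension 2q−1 ≥ 5, with fundamental group Γ and orientation character w. For $x\in L^s_{2q}(\mathbb Z\Gamma,w)$, let x·M be the manifold given by Wall realization. It is simple homotopy equivalent and tangentially equivalent to M, and it is smooth if M is. Write S(M) for the topological structure group, and $N_{\rm fin}(\Gamma)$ for the number of orders of nontrivial torsion elements of Γ.

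### Previous results

Suppose M is oriented and q is even.

* Chang and Weinberger [CW] proved that if Γ has torsion, their invariant $\tau_{(2)}$ distinguishes infinitely many of the x·M. They asked for an unconditional improvement when Γ has many conjugacy classes of torsion elements. They recorded one, due to Lück, for elements with finitely many conjugates.
* Weinberger and Yu [WY] proved that rank S(M) ≥ $N_{\rm fin}(\Gamma)$ if Γ is finitely embeddable into Hilbert space.
* Distinct structures can have homeomorphic underlying manifolds. Weinberger and Yu therefore introduced the reduced structure group $\widetilde S(M)$. It is the quotient of S(M) by the elements [f]−[ψf], where ψ is an orientation-preserving self-homotopy equivalence. They conjectured that
$$\operatorname{rank}\widetilde S(M)\ge N_{\rm fin}(\Gamma),\tag{WY}$$
and proved this for a class of groups containing the residually finite ones [WY, §3].
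* Weinberger, Xie and Yu [WXY] proved the corresponding bound for an algebraically defined quotient, under an embeddability hypothesis. They left the case of $\widetilde S(M)$ open.

In other directions, Cha and Orr [CO] gave a homology cobordism version of [CW], and Weinberger [We] defined higher ρ-invariants for antisimple manifolds.

### New results

Return to general q and w, and put π = ker w. A *character* of π is a positive definite class function τ with τ(1)=1. Write g ≈ h if τ(g)=τ(h) for all characters τ. Let 𝒯 be the set of ≈-classes of nontrivial torsion elements of π. Define r(M) ≤ ∞ to be the dimension of the space of finitely supported functions a: 𝒯 → ℂ satisfying
$$a(g^{-1})=(-1)^q a(g),\qquad a(\gamma g\gamma^{-1})=w(\gamma)a(g)\quad(\gamma\in\Gamma).\tag{1}$$

**Theorem A.** *For every integer 0 ≤ r ≤ r(M) there are a subgroup $\mathbb Z^r\subset L^s_{2q}(\mathbb Z\Gamma,w)$ and a constant K such that each homeomorphism type occurs at most K times among the manifolds x·M, $x\in\mathbb Z^r$. In particular, rank S(M) ≥ r(M).*

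There is no hypothesis on Γ or on its automorphisms. Indicator functions of normal subgroups are characters, as are normalized characters of finite quotients. This gives the following special cases.

1. **M oriented of dimension 4k−1.** Then r(M) is at least the number of distinct normal closures of nontrivial torsion elements. The case r=1 gives the infinite family of [CW]. For a product of m arbitrary groups with torsion, $r(M)\ge2^m-1$. For residually finite Γ, $r(M)\ge N_{\rm fin}(\Gamma)$.
2. **M oriented of dimension 4k+1.** There are infinitely many homeomorphism types as soon as some character takes a non-real value on a torsion element.
3. **M non-orientable of dimension 4k−1.** There are infinitely many as soon as $\gamma g\gamma^{-1}\not\approx g^{\pm1}$ for some torsion element g ∈ π and some γ ∈ Γ.

**Theorem B.** *Let N ≥ 2 and k ≥ 2. There is a closed smooth oriented (4k−1)-manifold M whose fundamental group Γ has finite asymptotic dimension and $N_{\rm fin}(\Gamma)=N$, such that:*

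1. *rank S(M) ≥ N.*
2. *If $\tau_{(2)}(x\cdot M)=\tau_{(2)}(M)$, then there is m ≥ 1 such that (y+mx)·M is diffeomorphic to y·M for all y. These x form a subgroup of corank one in $L^s_{4k}(\mathbb Z\Gamma)$.*
3. *rank $\widetilde S(M)$ ≤ 1.*

Thus (WY) is false, even for groups that coarsely embed in Hilbert space. For these M, no subgroup ℤ² satisfies the conclusion of Theorem A, so r(M)=1 and Theorem A is optimal.

I do not decide whether rank S(M) ≥ $N_{\rm fin}(\Gamma)$ holds for every group. Theorem B shows that it cannot be proved, as in [CW], by homeomorphism invariants of the manifolds x·M.

## 2. Singular forms

Let R be a ℚ-algebra with involution. A *form* is a hermitian form, possibly singular, on a finitely generated projective R-module. We write $X^m$ for the orthogonal sum of m copies of X.

Let 𝒢(R) be the ℚ-vector space generated by isometry classes of forms, with relations
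$$[X\oplus Y]=[X]+[Y],\qquad[-X]=-[X].$$
A form isometric to its negative has class zero. This covers zero forms and hyperbolic forms, so the Witt group W(R) maps to 𝒢(R). Also [2X]=[X], because 2X⊕2X ≅ X⊕X.

The assignment X ↦ X−(−X) defines a map from 𝒢(R) to the rationalized Grothendieck group of forms. Hence
$$[X]=0\ \Longrightarrow\ X^m\oplus A\cong(-X)^m\oplus A\quad\text{for some }m\ge1\text{ and some form }A.\tag{2}$$
After adding a zero form, we may take A to be a matrix.

A *hermitian complex* is a bounded cochain complex C of finitely generated projective modules, with a self-adjoint chain map $b:C\to C^\vee$. It is *Poincaré* if b is a homotopy equivalence. An *equivalence* of hermitian complexes is a homotopy equivalence preserving b up to homotopy. Following Ranicki's instant surgery obstruction, put
$$I(C,b)=\begin{pmatrix}b_0&d^*\\ d&0\end{pmatrix}\quad\text{on }C^0\oplus(C^1)^*.$$

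**Lemma 2.1.** *The class [I(C,b)] ∈ 𝒢(R) is additive, changes sign with b, and is invariant under equivalence. If (C,b) is Poincaré, it is the image of the Witt class of (C,b).*

*Proof.* The first two assertions are clear. In particular [I(C,0)]=0.

After symmetrization, a homotopy changes $b_0$ by $hd+d^*h^*$. This changes I by the congruence $(v,\xi)\mapsto(v,\xi+h^*v)$. By the mapping cylinder construction, a homotopy equivalence is homotopic to an isomorphism after adding contractible complexes to both sides. Give those complexes the zero form. Invariance follows.

In the Poincaré case, [R1, Proposition 4.3] says that I descends to a nonsingular form on a projective quotient module, and that this form represents the Witt class. So I is the sum of that form and a zero form. ∎

## 3. Proof of Theorem A

### 3.1 A ρ-invariant for every character

For a group π, let ℬ(π) be the complex span of its characters, with norm
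$$\|f\|=\inf\Big\{\sum|c_i| : f=\sum c_i\tau_i\Big\}.$$
Products of characters are characters. So ℬ(π) is a unital normed algebra, on which Aut(π) acts isometrically. Let δ be the regular character, that is, the indicator function of the identity.

Let W be a compact oriented topological 2q-manifold over Bπ. Shift $C^*(W,\partial W;\mathbb C\pi)$ by q, and multiply the cup product pairing by i if q is odd. Up to equivalence, this is a hermitian complex of free modules. It gives a hermitian matrix I(W). Define
$$\operatorname{sig}_\tau W=(\tau\otimes\operatorname{Tr})(\operatorname{sgn} I(W)),$$
computed in the finite von Neumann algebra associated with τ.

The spectral measure of I(W) is determined by its moments, which are linear in τ. Hence $\tau\mapsto\operatorname{sig}_\tau W$ extends linearly to ℬ(π) and is compatible with pulling back characters. Its norm is at most the size of the matrix I(W).

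Equivalently, $\operatorname{sig}_\tau W$ is the signature of the intersection form with coefficients in the algebra of affiliated operators. That algebra is von Neumann regular, so the usual linear algebra applies:

* If a closed manifold Z bounds over Bπ, then $H^q(Z)$ has a lagrangian and $\operatorname{sig}_\tau Z=0$.
* If $Z=W_1\cup_\partial W_2$, the images of $H^q(W_j,\partial W_j)$ in $H^q(Z)$ are each other's annihilators. This gives Novikov additivity.

**Proposition 3.1.** *To each closed oriented (2q−1)-manifold X over Bπ one can assign a bounded linear functional ρ(X) on ℬ(π). It is additive under disjoint union, changes sign with the orientation, and is natural under homeomorphisms and isomorphisms of π. If X=∂V over Bπ, then*
$$\rho(X)(\tau)=\operatorname{sig}_\tau V-\operatorname{sig}_\delta V.\tag{3}$$

The proof adapts the acyclic group argument of [CW]; compare also [Ch]. We have no extension of τ to an acyclic group, so we keep π as a separate factor.

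*Proof.* Choose an embedding ι: π → A with A acyclic [BDH]. The projection Bπ×BA → Bπ induces an isomorphism on oriented topological bordism. So if f is the given map X → Bπ, there is W over Bπ×BA with
$$\partial W=(X,f,\iota f)\sqcup-(X,f,\mathrm{const}).$$
Set
$$\rho(X)(\tau)=\operatorname{sig}_{\tau\otimes1}W-\operatorname{sig}_{\tau\otimes\delta}W.$$
This is bounded and linear in τ.

The right side vanishes on closed manifolds, since each is bordant to one whose map to BA is constant. By Novikov additivity, ρ(X) is independent of W. It is unchanged when A is enlarged. Any two choices A, A′ lie in an acyclic group containing $A*_\pi A'$, so it is also independent of ι. Naturality follows.

If X=∂V, take $W=(V,f,\iota f)\sqcup-(V,f,\mathrm{const})$. The second component contributes zero. On the first, τ⊗1 and τ⊗δ pull back to τ and δ. This proves (3). ∎

### 3.2 The family

Let $\widehat M$ be the cover of M with group π=ker w, and fix an orientation of it. Apply (3) to the corresponding cover of Wall's cobordism. This gives
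$$\rho(\widehat{x\cdot M})=\rho(\widehat M)+\mu_x,\qquad \mu_x(\tau)=(\operatorname{sig}_\tau-\operatorname{sig}_\delta)(\operatorname{res}^\Gamma_\pi x).$$
Suppose x is induced from an element of $L^s_{2q}(\mathbb ZC)$ with multisignature σ, where C ⊂ π is finite cyclic. Then
$$\mu_x=\frac1{|C|}\sum_{1\ne g\in C}\sigma(g^{-1})\sum_{\gamma\in\Gamma/\pi}w(\gamma)\operatorname{ev}_{\gamma g\gamma^{-1}}.$$
Multisignatures span all functions on C with $\sigma(g^{-1})=(-1)^q\sigma(g)$ [Wa, §13A]. So the coefficient functions of these $\mu_x$ span the space (1).

Choose $x_1,\dots,x_r$ with linearly independent coefficient functions. They generate a subgroup $\mathbb Z^r$. There are distinct classes $t_1,\dots,t_m\in\mathcal T$ such that
$$\mu_x=\sum_j a_j(x)\operatorname{ev}_{t_j}\qquad(x\in\mathbb Z^r).$$
The map $x\mapsto(a_j(x))_j$ embeds $\mathbb Z^r$ as a discrete subgroup of $\mathbb C^m$.

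### 3.3 Controlling automorphisms

Suppose x·M and y·M are homeomorphic, with $x,y\in\mathbb Z^r$. Lifting the homeomorphism gives φ ∈ Aut(π) and ε=±1 such that
$$\rho(\widehat M)+\mu_y=\varepsilon\varphi_*(\rho(\widehat M)+\mu_x).$$
Put $b_j=a_j(y)$ and $a_i=\varepsilon a_i(x)$. Then the functional
$$\nu=\sum_j b_j\operatorname{ev}_{t_j}-\sum_i a_i\operatorname{ev}_{\varphi t_i}$$
has norm at most $2\|\rho(\widehat M)\|$.

The unital algebra ℬ(π) separates the $t_j$. So we may fix $f_1,\dots,f_m\in\mathcal B(\pi)$ with $f_i(t_j)=\delta_{ij}$ and $\sum f_i=1$. Put $h_i=f_i\circ\varphi^{-1}$, which has the same norm as $f_i$.

Fix j. Since $\sum h_i=1$, there is an i for which $v=h_i(t_j)$ has |v| ≥ 1/m. Put $u=f_j(\varphi t_i)$. Evaluate ν on the three functions
$$f_jh_i,\qquad f_jh_i(1-h_i),\qquad f_j(1-f_j)h_i.$$
With bounds independent of x, y and φ, we get
$$b_jv-a_iu=O(1),\qquad b_jv(1-v)=O(1),\qquad a_iu(1-u)=O(1).$$
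The first two estimates give $b_j=a_iu+O(1)$. If |u| ≥ 1/2, the third gives $b_j=a_i+O(1)$. Otherwise |1−u| > 1/2, and it gives $b_j=O(1)$.

So each $a_j(y)$ lies within a fixed distance of $\{0,\pm a_1(x),\dots,\pm a_m(x)\}$. For given x, the vector $(a_j(y))_j$ therefore lies in a union of $(2m+1)^m$ balls of fixed radius. This bounds the number of possible y independently of x.

Finally, if a nonzero $x\in\mathbb Z^r$ mapped to zero in S(M), all its multiples would give M. Hence $\mathbb Z^r$ injects into S(M). ∎

## 4. Negligible classes

From now on w is trivial. Put $\ell_n(H)=L^s_n(\mathbb ZH)\otimes\mathbb Q$. This group is unaffected by changing decorations or replacing ℤH by ℚH [R2, §22]. In particular $\ell_{4k}(H)=\ell_0(H)=W(\mathbb QH)\otimes\mathbb Q$.

Call a class *negligible* if it lies in
$$\mathcal N(H)=\ker\big(\ell_0(H)\to\mathcal G(\mathbb QH)\big).$$
Group homomorphisms preserve negligibility. Every $\operatorname{sig}_\tau$ is defined on singular forms, so it vanishes on negligible classes.

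We give two sources of negligible classes. The first is an Eilenberg swindle that uses two commuting isometries.

**Lemma 4.1.** *Let ℰ be a ℚ-algebra with involution. For j=1,2, let $s_j\in\mathcal E$ satisfy $s_j^*s_j=1$, and let $y_j$ be a projection with $y_js_j=0$. Suppose that $s_1,s_1^*,y_1$ commute with $s_2,s_2^*,y_2$. Then $[y_1y_2]=0$ in 𝒢(ℰ).*

*Proof.* Put $d_j=1-s_js_j^*$, and choose $a_j\in\{0,y_j\}$. Let C be the complex ℰ → ℰ in degrees 0 and 1, with
$$\partial=s_1^*-s_2^*,\qquad b_0=a_1+a_2.$$
Let Q be $d_1d_2\mathcal E$ in degree 0, with the form $a_1d_2+d_1a_2$. Define a chain map f: C → C⊕Q by
$$f_0=(s_1^*,d_1d_2),\qquad f_1=s_1^*.$$
Since $\mathcal E=s_1\mathcal E\oplus d_1d_2\mathcal E\oplus d_1s_2\mathcal E$, this map is degreewise split onto. Its kernel is $d_1s_2\mathcal E\to d_1\mathcal E$, whose differential $-s_2^*$ is an isomorphism. So f is a homotopy equivalence.

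The pulled-back form differs from $b_0$ by
$$s_1a_1s_1^*-s_2a_1s_2^*=\partial^*(a_1s_1^*)+(s_2a_1)\partial,$$
which is null-homotopic. Lemma 2.1 now gives [I(C)]=[I(C)]+[Q], so [Q]=0.

Put $z_j=d_j-y_j$. The choices $(a_1,a_2)=(y_1,0)$, $(0,y_2)$ and $(y_1,y_2)$ give
$$[y_1y_2]+[y_1z_2]=0,\qquad [y_1y_2]+[z_1y_2]=0,\qquad [2y_1y_2]+[y_1z_2]+[z_1y_2]=0.$$
Since $[2y_1y_2]=[y_1y_2]$, the lemma follows. ∎

Call a Poincaré complex Y *wandering* if U is equivalent to U⊕Y⊕Z for some Poincaré complexes U and Z.

**Proposition 4.2.** *If $Y_j$ is wandering over $\mathbb QH_j$ for j=1,2, then the product of their Witt classes lies in $\mathcal N(H_1\times H_2)$.*

*Proof.* Choose equivalences $U_j\simeq U_j\oplus Y_j\oplus Z_j$. Put $(U,b)=U_1\otimes_{\mathbb Q} U_2$. Let ℰ be the ring of homotopy classes of endomorphisms of U, with the involution defined by b.

The inclusion of the summand $U_j$ and the projection onto $Y_j$ give elements $s_j,y_j\in\mathcal E$ as in Lemma 4.1. By (2), there is a congruence of matrices
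$$(y_1y_2)^m\oplus A\cong(-y_1y_2)^m\oplus A.$$

A hermitian n×n matrix X over ℰ defines a hermitian complex $(U^n,bX)$, and congruent matrices define equivalent complexes. So Lemma 2.1 gives $[I(U,by_1y_2)]=0$. The complex $(U,by_1y_2)$ is equivalent to the sum of $Y_1\otimes Y_2$ and a complex with zero form. Apply Lemma 2.1 once more. ∎

**Lemma 4.3.** *For every $y\in\ell_2(H)$, the class $[T^2]\times y\in\ell_0(\mathbb Z^2\times H)$ is negligible.*

*Proof.* In $\mathbb Q[t^{\pm1},u^{\pm1}]$, put
$$a=\frac{t-t^{-1}}2,\quad b=\frac{u-u^{-1}}2,\quad f=\frac{1+t+u-tu}2,\qquad V=\begin{pmatrix}a&f\\-\bar f&b\end{pmatrix}.$$
Then $f\bar f=1-ab$, so V is skew-hermitian with determinant 1.

On the unit torus, −iV has one positive and one negative eigenvalue. Its positive eigenline is the first coordinate axis only at (t,u)=(i,−i), which is a nondegenerate zero of f. So this line bundle has Chern number ±1, and V has infinite order in the Witt group. Since $\ell_2(\mathbb Z^2)=\mathbb Q[T^2]$ [Wa, §13A], the form V represents a nonzero multiple of $[T^2]$.

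In V⊕(−a), the vector $(e_1,1)$ is isotropic and pairs to 1 with some vector of V. It therefore splits off a hyperbolic plane. The complement is isometric to $e_1^\perp\subset V$. That module is freely generated by (−f,a), whose self-product is −a. Thus
$$V\oplus(-a)\cong\text{hyperbolic}\oplus(-a).$$
Tensor this with a nonsingular skew-hermitian form over ℚH, and cancel in 𝒢. ∎

## 5. Realizing negligible classes by self-equivalences

For a smooth oriented $M^{4k-1}$, let ℐ(M) be the set of $x\in L^s_{4k}(\mathbb Z\Gamma)$ such that (y+x)·M and y·M are orientation-preservingly diffeomorphic for every y. This is a subgroup. Taking y=0 shows that the structure defined by x ∈ ℐ(M) is represented by a self-homotopy equivalence. So ℐ(M) maps to zero in $\widetilde S(M)$.

**Proposition 5.1.** *Let Γ be finitely presented, let k ≥ 2, and let $x_1,\dots,x_s\in L^s_{4k}(\mathbb Z\Gamma)$ be negligible. There is a closed smooth oriented $M^{4k-1}$ with fundamental group Γ such that:*

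* *ℐ(M) contains a nonzero multiple of each $x_j$;*
* *the map $\ell_0(\Gamma)\to\widetilde S(M)\otimes\mathbb Q$ is onto.*

We need two lemmas. Call a matrix over ℤΓ *even* if it has the form $a+a^*$. The map $\mu\mapsto\mu+\bar\mu$ is injective on $\mathbb Z\Gamma/\{a-\bar a\}$. So even matrices are the same as based quadratic forms in dimension 4k.

**Lemma 5.2.** *If $x\in L^s_{4k}(\mathbb Z\Gamma)$ is negligible, there are even matrices Z and B over ℤΓ and a simple isometry Z⊕B ≅ (−Z)⊕B. Here Z is nonsingular and simple, and represents a nonzero multiple of x in $\ell_0(\Gamma)$.*

*Proof.* Represent x by a simple even matrix V. By (2), the matrices $X=V^m\oplus A$ and $Y=(-V)^m\oplus A$ satisfy $u^*Yu=X$ for some invertible u over ℚΓ. After rescaling its basis, we may assume that A is integral.

Choose an integer c ≥ 1 such that cu and $cu^{-1}$ are integral. By the four squares theorem and quaternion multiplication, there is $Q\in M_4(\mathbb Z)$ with $Q^TQ=QQ^T=c^2-1$. Consider
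$$g=\begin{pmatrix}u&0\\0&1\end{pmatrix}\begin{pmatrix}c&Q\\Q^T&c\end{pmatrix}\begin{pmatrix}1&0\\0&u^{-1}\end{pmatrix}=\begin{pmatrix}cu&Q\\Q^T&cu^{-1}\end{pmatrix},$$
where u and Q act on different tensor factors. The middle matrix preserves $X^4\oplus(-X)^4$. So g is an isometry from $X^4\oplus(-Y)^4$ to $Y^4\oplus(-X)^4$. Its inverse is
$$\begin{pmatrix}cu^{-1}&-Q\\-Q^T&cu\end{pmatrix},$$
which is also integral.

Put $A'=A^4\oplus(-A)^4$. We have an isometry g over ℤΓ from $X'=V^{8m}\oplus A'$ to $Y'=(-V)^{8m}\oplus A'$. The isometry
$$(g\otimes1)\oplus(g^{-1}\otimes1):\ (X'\otimes E_8)\oplus(Y'\otimes-E_8)\longrightarrow(Y'\otimes E_8)\oplus(X'\otimes-E_8)$$
has zero Whitehead torsion. Take $Z=V^{16m}\otimes E_8$ and $B=A'\otimes(E_8\oplus-E_8)$. Then [Z]=128m·x in $\ell_0(\Gamma)$. ∎

Let $M_0$ be a closed smooth oriented (4k−1)-manifold with group Γ, and put q=2k. Wall's construction [Wa, proof of Theorem 5.8] applies to any even matrix X, singular or not. It produces framed immersed q-discs $\Delta_i\subset M_0\times[0,1]$ with intersection matrix X, bounded by a framed link in $M_0\times1$. Attaching handles along the link gives a cobordism $W(M_0,X)$. The discs and the handle cores together form framed immersed spheres with intersection matrix X.

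The following is a standard application of the Whitney trick.

**Lemma 5.3.** *Let W be a cobordism built on $M_0$ from q-handles. Suppose that framed immersed spheres $S_i\subset W$ have intersection matrix X, and form a basis of $H_q(\widetilde W,\widetilde M_0)$ simply equivalent to the handle basis. Then there is a diffeomorphism $W(M_0,X)\to W$ that is the identity on $M_0$ and takes the handle basis to the $[S_i]$.*

*Proof.* Choose a collar $M_0\times[0,2]\subset W$ missing the $S_i$. Reflect the $\Delta_i$ in $M_0\times1$. The reflected discs have intersection matrix −X. Pipe the i-th one to $S_i$.

All intersection and self-intersection numbers of the resulting framed discs vanish. Since q ≥ 4, the Whitney trick makes them disjoint and embedded in $W\setminus(M_0\times[0,1))$, relative to their boundaries. Their neighbourhoods, together with $M_0\times[0,1]$, form a copy of $W(M_0,X)$ in W.

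The inclusion of this copy takes the handle basis to the $[S_i]$, so it is a simple homotopy equivalence. By general position, the complement and both its ends have fundamental group Γ. By excision, the complement is an s-cobordism, hence a product. ∎

Any ℤΓ-linear combination of framed immersed spheres is represented by a framed immersed sphere. So Lemma 5.3 realizes every simple isometry of even matrices by a diffeomorphism. It also shows that stacking Wall's cobordisms corresponds to taking orthogonal sums.

*Proof of Proposition 5.1.* Let $M_0$ be the boundary of an oriented 4k-dimensional handlebody with group Γ and handles of index at most 2. Then $H_j(M_0)=0$ for 3 ≤ j ≤ 4k−4.

Apply Lemma 5.2 to each $x_j$ to get $Z_j$ and $B_j$. Put $B=\bigoplus B_j$, and let M be the upper boundary of $W=W(M_0,B)$.

If a matrix Y represents y, then $(y\pm[Z_j])\cdot M$ is the upper boundary of $W(M_0,B\oplus\pm Z_j\oplus Y)$. The two matrices are simply isometric, so the two manifolds are diffeomorphic. Hence $2[Z_j]\in\mathcal I(M)$, which proves the first assertion.

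For the second, use the surgery sequence of abelian groups, which is natural under homeomorphisms [R2, §18]:
$$\ell_0(\Gamma)\to S(M)\otimes\mathbb Q\to\bigoplus_{0<i<k}H^{4i}(M;\mathbb Q).$$
For 3 ≤ j ≤ 2k−2 we have $H_j(M)=H_j(M_0)=0$. By duality, the only term on the right that can be nonzero is $H^{2k}(M)\cong H_{2k-1}(M)$. Since $H_{2k-1}(W)=0$, this is a quotient of $H_{2k}(W,M)\cong H^{2k}(W,M_0)$.

The simple isometry −1 of B therefore gives an orientation-preserving diffeomorphism h of M that acts by −1 on the right-hand term. For ξ ∈ S(M), the element $\xi+h_*\xi$ comes rationally from $\ell_0(\Gamma)$. It equals 2ξ in $\widetilde S(M)$. ∎

## 6. Proof of Theorem B

### 6.1 The group

Let $\omega=e^{2\pi i/3}$. Let P be the plane crystallographic group of maps
$$z\mapsto\omega^az+b,\qquad b\in\mathbb Z[\omega].$$
Define homomorphisms κ, χ: P → ⟨ω⟩ by
$$\kappa=\omega^a,\qquad\chi=\omega^{\,b\bmod(1-\omega)}.$$
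The nontrivial finite subgroups of P fall into three conjugacy classes. They are represented by the rotations $g_j(z)=\omega z+j$ for j=0,1,2, each of which has order 3 and finite centralizer. We have $\kappa(g_j)=\omega$ and $\chi(g_j)=\omega^j$.

Conjugation by the similarity z ↦ (1−ω)z is an isomorphism θ from P onto the index three subgroup P′=ker χ.

Let P act on $F=\mathbb Z[\omega]/3^N$ by multiplication through $\chi\kappa^{-1}$. Thus $g_1$ acts trivially and $g_2$ acts by ω. Put
$$\Lambda=F\rtimes P,\qquad G=\langle\Lambda,t\mid tpt^{-1}=\theta(p),\ p\in P\rangle.$$

The torsion elements of Λ have orders $1,3,\dots,3^N$ and form finitely many conjugacy classes. In an HNN extension, every torsion element is conjugate into the base group. So the same holds for G, and hence for G×G.

Obtain Γ from G×G by finitely many HNN extensions along finite cyclic subgroups, chosen so that torsion elements of equal order become conjugate. Then Γ is finitely presented and $N_{\rm fin}(\Gamma)=N$. It has finite asymptotic dimension, since this property passes to products and HNN extensions [BD].

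### 6.2 Its rational L-theory

The L-theoretic assembly map for the family of finite subgroups is a rational isomorphism for finitely generated virtually abelian groups [BL2, LR]. This property passes from the stabilizers of an action on a tree to the whole group [BL1, Introduction]. So it holds successively for P×G, Λ×G, G×G and Γ.

For any group H with this property, Lück's Chern character [Lü] gives
$$\ell_0(H)\cong\bigoplus_{(C)}\ \bigoplus_{p\ \rm even}H_p(Z_HC;\mathbb Q)\otimes_{\mathbb Q[N_HC/Z_HC]}\Theta_C\,\ell_{-p}(C).\tag{4}$$
Here C runs over the conjugacy classes of finite cyclic subgroups, and $\Theta_C$ cuts out the multisignatures supported on generators of C. Each summand maps by the external product, followed by the map induced by $Z_HC\times C\to H$. The summands with C=1 form the image of $H_0(BH;\mathbb L)\otimes\mathbb Q$.

**Lemma 6.1.** *The space $\ell_0(\Gamma)$ is finite-dimensional, and the summands of (4) with p>0 are negligible.*

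*Proof.* Put
$$\mathcal H_p(H)=\bigoplus_{(g)}H_p(Z_H(g);\mathbb Q),$$
summed over conjugacy classes of elements of finite order. Call it *toral* if it is spanned by classes coming from homomorphisms $\mathbb Z^p\to Z_H(g)$. This is automatic for p ≤ 1. By transfer, it also holds when H is finitely generated and virtually abelian.

The actions of centralizers on fixed subtrees of the Bass–Serre tree give an exact sequence
$$\mathcal H_p(P)\xrightarrow{i_*-i_*\theta_*}\mathcal H_p(\Lambda)\to\mathcal H_p(G)\to\mathcal H_{p-1}(P)\to\mathcal H_{p-1}(\Lambda).$$
In positive degrees, $\mathcal H_*(P)$ consists only of $H_2(P;\mathbb Q)=\mathbb Q$, on which θ acts by 3. The map $i_*$ is injective because Λ retracts onto P. Hence $\mathcal H_p(\Lambda)\to\mathcal H_p(G)$ is onto for p ≥ 2.

So $\mathcal H_*(G)$ is finite-dimensional and toral. By the Künneth formula, so is $\mathcal H_*(G\times G)$. The remaining edge groups are finite, so $\mathcal H_p(G\times G)\to\mathcal H_p(\Gamma)$ is onto for even p.

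The summands with p>0 are therefore spanned by images of classes $[T^2]\times[T^{p-2}]\times y$. Apply Lemma 4.3. ∎

Let ℱ ⊂ $\ell_0(\Gamma)$ be the part of (4) with p=0. For a finite subgroup K, let
$$p_K=\frac1{|K|}\sum_{g\in K}g,$$
and let ⟨K⟩ be the class of the standard form on the projective module cut out by $p_K$.

The group Γ has one conjugacy class of cyclic subgroups $C_i$ of order $3^i$ for each 0 ≤ i ≤ N, and it induces every automorphism of $C_i$. So ℱ has basis $\langle C_0\rangle,\dots,\langle C_N\rangle$.

For 0 ≤ j ≤ N, let $\nu_j$ be the trace on ℚΓ that sums the coefficients of the elements with $g^{3^j}=1$. Define functionals on ℱ by
$$\nu_j\langle C_i\rangle=\nu_j(p_{C_i})=\min(1,3^{j-i}).$$
They form a coordinate system on ℱ, since $\nu_0$ and the differences $\nu_j-\nu_{j-1}$ give a triangular matrix with nonzero diagonal.

By Artin induction, the trivial representation of a finite group K is a rational combination of the ℚ[K/C] with C cyclic. Both the rational Witt class of a positive definite form over ℚK and the trace of a projection depend only on the underlying module. Hence, for every finite K ⊂ Γ,
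$$\langle K\rangle\in\mathcal F,\qquad\nu_j\langle K\rangle=\frac{\#\{g\in K:g^{3^j}=1\}}{|K|}.\tag{5}$$
On ℱ, the functional $\nu_0$ is the L²-signature and $\nu_N$ is the ordinary signature.

### 6.3 Wandering classes

Let H be P or P′. Let E be a finite-dimensional ℚH-module with an invariant nonsingular skew form. Let D(H,E) be the compactly supported cochain complex of an invariant triangulation of the plane, with coefficients in E. Shift it to degrees −1, 0, 1 and give it the symmetrized cup product.

The stabilizers are finite, so its terms are finitely generated projective ℚH-modules. By Poincaré duality, it is a Poincaré hermitian complex. The construction is additive in E and commutes with induction from P′ to P.

Let J be the symplectic plane ℚ² with trivial action. Skew-hermitian forms over ℚ(ω) diagonalize, so there is an orthogonal splitting
$$\operatorname{Ind}_{P'}^PJ=J\otimes\mathbb Q[P/P']\cong J\oplus E\oplus E'.$$
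Here E and E′ are copies of ℚ(ω), with P acting through χ.

The similarity z ↦ (1−ω)z identifies $\theta_*D(P,J)$ with D(P′,J). Moreover θ: P → G is conjugate to the inclusion. So $U=\operatorname{Ind}_P^GD(P,J)$ satisfies
$$U\simeq\operatorname{Ind}_{P'}^GD(P',J)\simeq U\oplus\operatorname{Ind}_P^GD(P,E)\oplus\operatorname{Ind}_P^GD(P,E').\tag{6}$$
Thus $\operatorname{Ind}_P^GD(P,E)$ is wandering, and so is each of its orthogonal summands.

Write $R_j$ for the subgroup generated by $g_j$.

**Lemma 6.2.** *The class of D(P,E) in $\ell_0(P)$ is $\pm(\langle R_1\rangle-\langle R_2\rangle)$.*

*Proof.* By (4), $\ell_0(P)$ is spanned by $\langle1\rangle,\langle R_0\rangle,\langle R_1\rangle,\langle R_2\rangle$. For a homomorphism η: P → ⟨ω⟩, the η-twisted signature of $\langle R_j\rangle$ is 1 if $\eta(g_j)=1$, and 0 otherwise. Taking $\eta=\kappa,\chi,\kappa\chi^{-1},\kappa\chi$ shows that these signatures detect $\ell_0(P)$.

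For ξ: P → ⟨ω⟩, restriction to the translation lattice shows that $H^1(P;\xi)=0$ unless $\xi=\kappa^{\pm1}$. In those two cases it is spanned by dz or $d\bar z$, and the intersection form has opposite signs on them. Put $h(\kappa^{\pm1})=\pm1$, and h(ξ)=0 otherwise.

The skew form also has opposite signs on the two summands of $E\otimes\mathbb C=\chi\oplus\chi^{-1}$. Up to one overall sign, the η-twisted signature of D(P,E) is therefore
$$h(\chi\eta)-h(\chi^{-1}\eta).$$
This equals 1 for $\eta=(\kappa\chi^{-1})^{\pm1}$, equals −1 for $\eta=(\kappa\chi)^{\pm1}$, and vanishes otherwise. These are the signatures of $\langle R_1\rangle-\langle R_2\rangle$. ∎

For 2 ≤ i ≤ N, let $F_i\subset F$ be the $3^i$-torsion subgroup, of order $9^i$. The projection $p_{F_i}$ is central in ℚΛ, so it cuts out an orthogonal summand of $\operatorname{Ind}_P^\Lambda D(P,E)$. By (6) and Lemma 6.2, the class
$$y_i=\langle F_i\rtimes R_1\rangle-\langle F_i\rtimes R_2\rangle\in\ell_0(G)$$
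is represented, up to sign, by a wandering complex. By Proposition 4.2, the image $z_i\in\mathcal F$ of $y_i\times y_i$ is negligible.

We compute its coordinates. The group $F_i\rtimes R_1$ is a direct product. In $F_i\rtimes R_2$, every element outside $F_i$ has order 3, because 1+ω+ω²=0. The fraction in (5) is multiplicative under direct products. Hence
$$\nu_0(z_i)=0,\qquad\nu_j(z_i)=\tfrac49\big(1-\min(1,9^{j-i})\big)^2\quad(j\ge1).$$
So $\nu_j(z_i)\ne0$ exactly when 1 ≤ j < i. By triangularity,
$$\operatorname{span}(z_2,\dots,z_N)=\{x\in\mathcal F:\nu_0(x)=\nu_N(x)=0\}.\tag{7}$$

### 6.4 Conclusion

Let $\alpha=\operatorname{sig}_{(2)}-\operatorname{sig}$ on $\ell_0(\Gamma)$. By [CW], acting by x changes $\tau_{(2)}$ by ±α(x).

Lemma 6.1 gives $\ell_0(\Gamma)=\mathcal N(\Gamma)+\mathcal F$. The map α vanishes on 𝒩(Γ) and equals $\nu_0-\nu_N$ on ℱ. With (7), this shows that
$$\ker\alpha=\mathcal N(\Gamma)\oplus\mathbb Q\langle1\rangle,$$
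and that this subspace has codimension one.

Apply Proposition 5.1 to finitely many elements spanning 𝒩(Γ), and let M be the resulting manifold. The group $L_{4k}(\mathbb Z)$ acts by connected sum with homotopy spheres, so a subgroup of finite index in it also lies in ℐ(M). Therefore ℐ(M)⊗ℚ contains ker α. This proves assertion 2.

The surjection $\ell_0(\Gamma)\to\widetilde S(M)\otimes\mathbb Q$ kills ℐ(M), hence kills ker α. This proves assertion 3.

Finally, the kernel of $\ell_0(\Gamma)\to S(M)\otimes\mathbb Q$ lies in the image of assembly from BΓ, that is, in the summands of (4) with C=1. The summands with p=0 and C≠1 have total dimension N, and so they inject. This proves assertion 1. ∎
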